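\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbs}{\mathbb{S}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\hc}{\widehat{c}}
\newcommand{\kp}{k^F_\Phi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{Int}
\DeclareMathOperator{\sat}{Sat}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the foliated long neck estimate]
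{Positive scalar curvature on foliations:\\ a short proof of the long neck estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Su on Gromov's long neck
problem for foliations, when the manifold or the foliation is spin. The sharp
constant comes from completing a square, and the only index theorem used is the
one for twisted Dirac operators on closed spin manifolds. The resulting
inequality is strict, with no transversality assumption at the boundary. Their
noncompact estimate and their Llarull-type theorem follow from the same argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Long neck problem}
Since the work of Lichnerowicz \cite{lic}, Dirac operators have been a main
source of obstructions to positive scalar curvature. Llarull \cite{ll} used them
to bound the scalar curvature of a closed spin manifold that maps to the unit
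sphere $\bbs^m$ with nonzero degree. Gromov asks what remains of this bound when
there is a boundary.

\begin{prob}[Long Neck Problem \cite{gro}]
Consider an area non-increasing map $\Phi$ from an oriented Riemannian
$m$-manifold $M$ with boundary to $\bbs^m$. Find lower bounds for the scalar
curvature and for the distance from $\supp(\di\Phi)$ to $\partial M$ that force
$\deg\Phi=0$.
\end{prob}

For spin manifolds, the first answer is due to Cecchini \cite{ce}. Cecchini and
Zeidler \cite{cz} obtain the sharp form in even dimensions, and Shi \cite{shi}
obtains it in odd dimensions.

Gromov \cite{gro} also conjectures a version for foliations. Here the basic
vanishing theorems are those of Connes \cite{con} for spin foliations and of
Zhang \cite{zh} for foliations of spin manifolds. Chen and Su \cite{cs} prove the
sharp long neck estimate in both cases, building on \cite{cz,chen,swz,zh}. The
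purpose of this paper is to give a simpler proof of their theorem. We begin with
the notation.

Let $F\subseteq TM$ be a smooth integrable subbundle of rank $q$ with a smooth
metric $g^F$. No condition is placed on the position of $F$ along $\partial M$.
We write $k^F$, $\di_F$ and $\dv_F$ for the scalar curvature, the differential
and the divergence on the leaves in $\inter M$. The leafwise distance
$\dist_F\in[0,\infty]$ between two sets is the infimum of the lengths of the
smooth curves tangent to $F$ that join them. The saturation of a set $L$ is
$\sat_M(L)=\{x:\dist_F(x,L)<\infty\}$.

For a smooth map $\Phi\colon M\to\bbs^m$, let $\sigma_1,\dots,\sigma_q$ be the
singular values of $\di\Phi|_F$, and define the continuous function
\begin{equation}
 \kp=k^F-2\,|\wedge^2(\di\Phi|_F)|_{\tr}=k^F-2\sum_{i<j}\sigma_i\sigma_j .
\end{equation}
When $M$ is oriented of dimension $m$ and $\supp(\di\Phi)$ is a compact subset of
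$\inter M$, the degree of $\Phi$ is the signed number of preimages of any regular
value.

\begin{thm}[{cf.\ \cite[Thm.~1.2]{cs}}]\label{main}
Let $M^m$ be compact, connected and oriented, with nonempty boundary. Let
$(F,g^F)$ be an integrable subbundle of rank $q\ge2$ with a metric, and suppose
that $TM$ or $F$ is spin. Let $\Phi\colon M\to\bbs^m$ be smooth and locally
constant near $\partial M$, with $\deg\Phi\ne0$. Put $K=\supp(\di\Phi)$. Suppose
that for a compact set $L$ and a number $\alpha>0$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $L\subseteq K\subseteq\sat_M(L)$;
\item $\kp>0$ on $L$ and $\kp\ge0$ on $K$;
\item $k^F\ge\alpha^2q(q-1)$ on $\inter M\setminus K$.
\end{enumerate}
Then
\begin{equation}\label{neck}
 \dist_F(K,\partial M)<\frac{\pi}{\alpha q}.
\end{equation}
\end{thm}

\begin{rem}
Under these hypotheses, \cite[Thm.~1.2]{cs} gives \eqref{neck} with ``$\le$''.
Strictness is proved there when $F$ is transverse to $\partial M$
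\cite[Rem.~1.3]{cs}. The constant cannot be lowered \cite[Rem.~1.4]{cs}.
\end{rem}

\subsection{Foliated manifolds without boundary}
Chen and Su deduce their long neck estimate from the following quantitative form
of a theorem of Su, Wang and Zhang \cite{swz}. Our proof of Theorem~\ref{main}
does not pass through it, but a different choice of potential gives it as well.

\begin{thm}[{\cite[Thm.~1.7]{cs}}]\label{open}
Let $(M^m,g)$ be complete, noncompact, connected and oriented, without boundary.
Let $F$ be integrable of rank $q\ge2$ with $g^F=g|_F$, and suppose that $TM$ or
$F$ is spin. Let $\Phi\colon M\to\bbs^m$ be smooth, with $K=\supp(\di\Phi)$
contained in a compact smooth domain $W$, and $\deg\Phi\neq0$. Suppose that
\textup{(i)} and \textup{(ii)} above hold for a compact set $L$, that
$k^F\ge\alpha^2q(q-1)$ on $W\setminus K$, and that $\dist_F(K,\partial W)\ge l$,
where $\alpha>0$ and $0<l<\frac{\pi}{\alpha q}$. Then
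\[
 \inf_Mk^F<-\alpha^2q(q-1)\tan^2\Big(\frac{\alpha ql}{2}\Big).
\]
\end{thm}

A constant potential gives their Llarull-type theorem.

\begin{thm}[{\cite[Thm.~3.4]{cs}}]\label{closed}
Let $M^m$ be closed and oriented, let $(F,g^F)$ be integrable of rank $q\ge2$,
and suppose that $TM$ or $F$ is spin. If a smooth map $\Phi\colon M\to\bbs^m$ has
nonzero degree and $\kp\ge0$, then $\kp$ vanishes identically on some leaf.
\end{thm}

We do not treat the mean curvature refinement \cite[Thm.~1.5]{cs}.

\subsection{The method}
As in \cite{cs}, we work on the fibration of Connes \cite{con} with the radial
deformation of Zhang \cite{zh}, the twisting bundle of Llarull \cite{ll}, and a
tangent potential along the neck (cf.\ \cite{ze,ce,cz}). The proof is shorter for
four reasons.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item In \cite{cs}, the sharp constant rests on the leafwise Penrose operator, on
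the Lichnerowicz-type formula of \cite[Thm.~4.11--4.12]{chen}, and on a
comparison of the partial and full Dirac operators \cite[Prop.~4.1]{cs}. We
instead add one Hardy-type inequality to the ordinary Lichnerowicz formula. The
modified connection behind this inequality goes back to Friedrich \cite{fr}, and
its leafwise form appears in \cite{chen,cs}. Our observation is that the cross
term is a divergence up to terms of order zero, so no partial Dirac operator has
to be estimated.
\item A vector field inserted in the same inequality deals with the points where
$\kp=0$. This replaces the Poincar\'e inequalities of \cite[\S2.2]{cs}.
\item After adding a suitable trivial bundle to $TM/F$, the total space of the
Connes fibration is spin in both cases. Sub-Dirac operators and the separate
cases of \cite[\S3.3]{cs} are then unnecessary.
\item The neck potential and the radial potential form a single proper section,
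so one cutoff function suffices. We need no conformal completion and no index
theory on noncompact manifolds.
\end{enumerate}

Section~\ref{s2} contains the facts about the Connes fibration that we use, with
proofs, and the Hardy-type inequality. In Section~\ref{s3} we prove a vanishing
theorem with a general potential. Section~\ref{s4} constructs the potentials and
proves the three theorems. Our outside inputs are the Lichnerowicz formula, the
Atiyah--Singer theorem, the Clifford description of the Bott class, and the
smoothing of Lipschitz functions. Each is stated where it is used.

\section{Connes Fibration and Hardy-type Inequality}\label{s2}

\subsection{Stabilized Connes Fibration}\label{s21}
Let $(M,F,g^F)$ be a foliated manifold without boundary, with $M$ and $F$
oriented. Let $N=TM/F$, and let $N'$ be the sum of $N$ and a trivial bundle. We
choose $n=\rk N'\ge3$ so that
\begin{equation}\label{rank}
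 n\equiv0 \ (\mathrm{mod}\ 4)\ \text{ if $TM$ is spin},\qquad
 n\equiv3 \ (\mathrm{mod}\ 4)\ \text{ otherwise}.
\end{equation}
Following \cite[\S5]{con}, but with $N'$ in place of $N$, let
$\bar\pi\colon\calm\to M$ be the bundle whose fiber at a point consists of all
Euclidean metrics $h$ on the fiber of $N'$. The bundle $\bar\pi^*N'$ carries the
tautological metric $h$. The map $\dot h\mapsto h^{-1}\dot h$ identifies the
vertical bundle $V=\ker\di\bar\pi$ with the bundle of $h$-self-adjoint
endomorphisms of $\bar\pi^*N'$. We give $V$ the metric $g^V(a,a)=\tr(a^2)$.

Let $(x,y)$ be a foliation chart, with $F$ spanned by the $\partial_x$. The
$\partial_y$ and the trivial summand frame $N'$, so $\calm$ has coordinates
$(x,y,h)$ with $h$ a positive matrix. Under a change of chart, the new $(y,h)$
locally depends only on the old $(y,h)$, and the change of frame of $N'$ depends
only on $y$. Hence the $\partial_x$ span an integrable subbundle
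$\calf\cong\bar\pi^*F$ of $T\calm$, and differentiation in $x$ is a well-defined
flat metric connection on $V$ along $\calf$. Extend it to a metric connection
$\nabla$ on $V$. The curvature of $\nabla$ vanishes on $\wedge^2\calf$. Objects on
$M$ are pulled back to $\calm$, and sections of $F$ are lifted to $\calf$,
without change of notation.

\begin{lemma}\label{spin}
If $TM$ or $F$ is spin, then $V$ is oriented of even rank and $\calm$ is spin.
\end{lemma}

\begin{proof}
The bundle $V$ is associated with $\bar\pi^*N'$ through the action of
$\mathrm{SO}(n)$ on symmetric matrices. So it is oriented, and its rank
$n(n+1)/2$ is even by \eqref{rank}. The loop of rotations of a coordinate plane
acts on symmetric matrices with weight $2$ on one plane, with weight $1$ on $n-2$
planes, and trivially on the rest. The induced map
$\mathbb Z_2\to\mathbb Z_2$ of fundamental groups is therefore multiplication by
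$n$. Thus $w_2(V)=n\,\bar\pi^*w_2(N)$ and
\[
 w_2(T\calm)=\bar\pi^*\big(w_2(TM)+n\,w_2(N)\big).
\]
This is $\bar\pi^*w_2(TM)$ for even $n$ and $\bar\pi^*w_2(F)$ for odd $n$. It
vanishes by \eqref{rank}.
\end{proof}

Fix a metric $h_0$ on $N'$ and define the radial section
\begin{equation}
 s=\log(h^{-1}h_0)\in\Gamma(V).
\end{equation}
It vanishes exactly where $h=h_0$, and its vertical derivative there is
$-\mathrm{Id}$. The function $|s|$ is proper over each compact subset of $M$. The
next lemma is a version of \cite[Lem.~2.1]{zh}. The proof is the usual one for
the operator monotonicity of the logarithm.

\begin{lemma}\label{radial}
Over each compact subset of $M$ there is a constant $C$ such that
$|\nabla_es|\le C|e|$ for all $e\in\calf$.
\end{lemma}

\begin{proof}
We may work over a compact subset of one chart. For a unit vector $e\in\calf$ we
have $e(h)=0$ and $-Ch_0\le e(h_0)\le Ch_0$, with $C$ independent of $h$. So
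$a=h^{-1}h_0$ satisfies $-Ca\le\nabla_ea\le Ca$ as $h$-self-adjoint operators.
Differentiating $\log a=\int_0^\infty\big((1+t)^{-1}-(a+t)^{-1}\big)\di t$ gives
\[
 \nabla_es=\int_0^\infty(a+t)^{-1}(\nabla_ea)(a+t)^{-1}\,\di t .
\]
Since $\int_0^\infty a(a+t)^{-2}\,\di t=\mathrm{Id}$, we get
$-C\le\nabla_es\le C$.
\end{proof}

Choose a complement $H$ of $\calf\oplus V$ in $T\calm$. It is isomorphic to
$\bar\pi^*N$, so $h$ induces a metric $g^H$ on it. For $0<\ve\le1$, put
\begin{equation}\label{metric}
 g_\ve=g^F\oplus\ve^{-6}g^H\oplus\ve^{-4}g^V .
\end{equation}
Let $P$ be the orthogonal projection onto $\calf$. Throughout, $O(\ve)$ denotes a
term whose $g_\ve$-norm is at most a constant times $\ve$ on each fixed compact
subset of $\calm$. The following adiabatic limit is that of \cite{lz} and
\cite[Prop.~1.4]{zh}.

\begin{lemma}\label{adiabatic}
The scalar curvature, Levi-Civita connection and divergence of $g_\ve$ satisfy,
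for each fixed $Y\in\Gamma(F)$,
\[
 k_\ve=k^F+O(\ve),\qquad \nabla^\ve P=O(\ve),\qquad \dv_\ve Y=\dv_FY+O(\ve).
\]
\end{lemma}

\begin{proof}
In a chart, choose a $g_1$-orthonormal frame $\{\bar e_i\}$ as follows. The first
$q$ vectors are lifted from $F$. Those in $V$ are combinations of the
$\partial_h$ with coefficients depending only on $h$. Those in $H$ are, modulo
$\calf\oplus V$, combinations of the $\partial_y$ with coefficients depending
only on $h$. Give $\bar e_i$ the weight $\omega_i=0,2,3$ according as it lies in
$\calf,V,H$. Since $\calf\oplus V=\mathrm{span}(\partial_x,\partial_h)$ is
integrable, for $i\le q<j$ the bracket $[\bar e_i,\bar e_j]$ involves only
vectors of weight less than $\omega_j$.

The frame $e_i=\ve^{\omega_i}\bar e_i$ is $g_\ve$-orthonormal. Its structure
functions, defined by $[e_i,e_j]=\sum_k c_{ij}^ke_k$, are
\[
 c_{ij}^k=\ve^{\omega_i+\omega_j-\omega_k}\,\bar c_{ij}^{\,k}.
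\]
If $i,j>q$, the exponent is at least $2+2-3=1$. If exactly one of $i,j$ exceeds
$q$, we have just seen that the exponent is at least $1$ whenever
$\bar c_{ij}^{\,k}\neq0$. If $i,j\le q$, then $c_{ij}^k$ vanishes for $k>q$ and
is a structure function of the leaves for $k\le q$.

It follows that the Christoffel symbols
$\Gamma_{ij}^k=\frac12(c_{ij}^k-c_{jk}^i+c_{ki}^j)$ are those of the leaves when
$i,j,k\le q$, and otherwise are $O(\ve)$ together with their first derivatives.
This gives the last two claims. It also gives the first, since
\[
 k_\ve=\sum_{i,j}\Big(e_i\Gamma_{jj}^i-e_j\Gamma_{ij}^i
 +\sum_k\big(\Gamma_{jj}^k\Gamma_{ik}^i-\Gamma_{ij}^k\Gamma_{jk}^i
 -c_{ij}^k\Gamma_{kj}^i\big)\Big).\qedhere
\]
\end{proof}

\subsection{Hardy-type Inequality}
The following is the classical vector field proof of Hardy's inequality, with
matrix coefficients.

\begin{lemma}\label{hardy}
Let $S$ be a Hermitian bundle with a Hermitian connection over a Riemannian
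manifold without boundary. Let $A$ be a smooth $1$-form with values in the
self-adjoint endomorphisms of $S$, and put $\dv A=\sum_i(\nabla_{e_i}A)(e_i)$ for
an orthonormal frame $\{e_i\}$. Then every compactly supported $u\in\Gamma(S)$
satisfies
\[
 \int|\nabla u|^2\ge\int\Big\langle\Big(\dv A-\sum_iA(e_i)^2\Big)u,u\Big\rangle .
\]
\end{lemma}

\begin{proof}
Let $J=\sum_i\langle A(e_i)u,u\rangle e_i$, and integrate the identity
\[
 \sum_i|\nabla_{e_i}u+A(e_i)u|^2
 =|\nabla u|^2+\Big\langle\Big(\sum_iA(e_i)^2-\dv A\Big)u,u\Big\rangle+\dv J.
 \qedhere
\]
\end{proof}

The scalar part of our $A$ comes from the next lemma. The statement is in the
spirit of Sullivan \cite{sul}, and the flows in its proof are those of
\cite[Prop.~2.2]{cs}.

\begin{lemma}\label{field}
Let $(M,F,g^F)$ be a foliated manifold without boundary. If a compact set
$Z\subseteq M$ contains no leaf, then some $Y\in\Gamma(F)$ has $\dv_FY>0$ on $Z$.
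\end{lemma}

\begin{proof}
Join $x\in Z$ to a point outside $Z$ by an embedded arc in its leaf. Extend the
velocity of the arc to a compactly supported $U\in\Gamma(F)$. The flow
$\varphi_t$ of $U$ satisfies $\varphi_1(x)\notin Z$. Take a bump function
$b\ge0$ with $b(x)>0$ and $\varphi_1(\supp b)\cap Z=\varnothing$. Let $\nu$ be
the Riemannian density of the leaves, and define $b_t$ by
$b_t\nu=\varphi_{-t}^*(b\nu)$. Then $\partial_tb_t=-\dv_F(b_tU)$. Hence
$Y_x=\big(\int_0^1b_t\,\di t\big)U$ has $\dv_FY_x=b-b_1$, which equals $b$ on
$Z$. By compactness, a finite sum of such fields has the required property.
\end{proof}

\section{Vanishing Theorem on Foliations}\label{s3}

\subsection{A Riemannian Vanishing Lemma}\label{s31}
Let $X$ be an even-dimensional Riemannian spin manifold without boundary, not
necessarily complete. Let $G\to X$ be an oriented Euclidean bundle of rank
$\dim X$. Let $E\neq0$ be a Hermitian bundle with a self-adjoint Clifford action
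$\hc$ of $G$, so that $\hc(v)^2=|v|^2$. We grade $E=E_+\oplus E_-$ by the complex
volume element of $G$, and give it an even Hermitian connection.

Let $D=\sum_ic(e_i)\nabla_{e_i}$ be the twisted Dirac operator on
$S(TX)\,\widehat\otimes\,E$. Here $c$ is skew-adjoint and anticommutes with
$\hc$. Let $z\in\Gamma(G)$ have finitely many zeros, all nondegenerate, and put
$T=\hc(z)$. Then
\begin{equation}\label{defQ}
 (D+T)^2=D^2+Q,\qquad Q=T^2+\sum_ic(e_i)(\nabla_{e_i}T).
\end{equation}

The next lemma combines the gluing of bundles in \cite{gl} with Zhang's device
of damping the Dirac operator on a double \cite[\S2.3]{zh}.

\begin{lemma}\label{riem}
Let $\chi\in C_c^\infty(X)$ equal $1$ near the zeros of $z$, and put
$\Omega=\supp\chi$. Suppose that for some constants $\kappa,\eta>0$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|(D+T)u\|^2\ge\kappa\|u\|^2$ for all smooth $u$ supported in $\Omega$;
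\item $\kappa\chi^2-|\di\chi|^2+\eta Q>0$ on $\Omega$.
\end{enumerate}
Then the signed number of zeros of $z$ is $0$.
\end{lemma}

\begin{proof}
Take a compact smooth domain $X_0$ with $\Omega\subseteq\inter X_0$. Its double
$\widehat X$ is a closed spin manifold. Extend $E_-|_{X_0}$ to $\widehat X$ by
doubling. Extend $E_+|_{X_0}$ by gluing it to the second copy of $E_-$, using the
isomorphism $T$ near $\partial X_0$. Then $T\colon E_+\to E_-$ extends by the
identity. Choose metrics and connections on $\widehat X$ that agree with the
given ones near $\Omega$, and define $T$ on $E_-$ by self-adjointness.

By the Atiyah--Singer theorem \cite{as}, the graded index of $D+T$ on
$\widehat X$ is, up to sign,
$\langle\widehat A(T\widehat X)\ch(E_+-E_-),[\widehat X]\rangle$. Since $T$ is
invertible away from the zeros of $z$, the class $E_+-E_-$ is a sum of classes
supported at these points. Near each of them, $E$ is a sum of
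$j=2^{-\dim X/2}\rk E$ copies of the graded spinor module. This module, with
Clifford multiplication by the position vector, represents the Bott generator of
the compactly supported $K$-theory of $\bbr^{\dim X}$, whose Chern character has
integral $\pm1$ \cite{abs}. So the index is $\pm j$ times the signed number of
zeros. It remains to make $D+T$ injective.

On $\partial\Omega$ both $\chi$ and $\di\chi$ vanish, so $Q>0$ there by (b).
Hence the set $\Sigma$ of points of $\widehat X\setminus\Omega$ at which $Q$ is
not positive definite is compact. Multiply the metric of $\widehat X$ by
$\rho^{-2}$, where $\rho\colon\widehat X\to(0,1]$ is smooth and equals $1$ near
$\Omega$. Orthonormal frames are multiplied by $\rho$, so by \eqref{defQ} the
endomorphism $Q$ is replaced by $(1-\rho)T^2+\rho Q$. We have $T^2>0$ off
$\Omega$. Taking $\rho$ small on $\Sigma$, we may thus assume that $Q>0$ off
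$\Omega$. Now (b) holds on all of $\widehat X$.

Suppose $(D+T)u=0$. By \eqref{defQ}, $\int\langle Qu,u\rangle\le0$. Also
$(D+T)(\chi u)=c(\di\chi)u$, so (a) gives
$\int(\kappa\chi^2-|\di\chi|^2)|u|^2\le0$. Adding $\eta$ times the first
inequality to the second and using (b), we get $u=0$.
\end{proof}

\subsection{Leafwise Scalar Curvature with a Potential}
All the results of the introduction follow from the next theorem. Here
$\partial K$ is the topological boundary, and $\inf\varnothing=+\infty$.

\begin{thm}\label{vanish}
Let $M^m$ be connected and oriented, without boundary. Let $(F,g^F)$ be
integrable of rank $q\ge2$, and suppose that $TM$ or $F$ is spin. Let
$\Phi\colon M\to\bbs^m$ be smooth, with $\supp(\di\Phi)$ contained in a compact
set $K$, and $\deg\Phi\neq0$. Assume that
\begin{equation}\label{core}
\begin{gathered}
 \kp\ge0\text{ on }K,\qquad \kp>0\text{ on }\partial K,\\
 Z=\{x\in K:\kp(x)=0\}\text{ contains no leaf}.
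\end{gathered}
\end{equation}
Then there is $\delta_0>0$ for which the following data cannot exist: a
relatively compact open set $M_0\supseteq K$, a number $\lambda\in(0,1)$, and a
smooth function $\psi\colon M_0\to(0,\infty)$ such that all sets $\{\psi\le c\}$
are compact, $\psi$ equals a constant $\delta\le\delta_0$ near $K$, and
\begin{equation}\label{potential}
 \inf_{M_0\setminus K}\Big\{\frac{k^F}4
 +\frac{q-1}q\big(\lambda\psi^2-|\di_F\psi|\big)\Big\}>0 .
\end{equation}
\end{thm}

\begin{proof}
\textbf{Step 1: the choice of $\delta_0$.}
The set $Z$ is compact and lies in $\inter K$. Take $Y$ from Lemma~\ref{field}
and multiply it by a cutoff equal to $1$ near $Z$, so that $\supp Y\subseteq K$.
On a neighborhood of $Z$ the function $\dv_FY$ has a positive lower bound, and on
the rest of $K$ so does $\kp$. After multiplying $Y$ by a small positive
constant, we therefore have, for some $\kappa_0>0$,
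\begin{equation}\label{strict}
 \tfrac14\kp+\dv_FY-|Y|^2\ge2\kappa_0\quad\text{on }K .
\end{equation}

The map $\Phi$ is constant on each component of $M\setminus K$, and the closure
of such a component meets $K$. So every critical value is attained at a critical
point in $K$, and the critical values form a compact null set. Hence:
\begin{itemize}
\item[$(*)$] there are antipodal points $\pm p$ with neighborhoods consisting of
regular values, and the signed number of points of $\Phi^{-1}\{\pm p\}$ is not
zero.
\end{itemize}
From now on we use only three properties of $\Phi$: \eqref{strict}, $(*)$, and
$\di\Phi|_F=0$ off $K$.

We may then assume that $F$ is oriented and $m$ is even. For the first, pull
everything back to a double cover if necessary. If $m$ is odd, we add a circle as
in \cite{cs}. Pull $F,K,Y,M_0,\psi$ back to $M\times\bbs^1$, keeping $\rk F=q$.
Choose $p'\in\bbs^m\setminus\{\pm p\}$ and a smooth nondecreasing function $f$ on
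$[-\pi,\pi]$ that is the identity near $0$ and $\pm\pi$, and equals
$\pm\frac\pi2$ near $\pm\frac\pi2$. Replace $\Phi$ by the smooth map to
$\bbs^{m+1}$ given by
\[
 (x,\theta)\longmapsto
 \begin{cases}
 \big(\Phi(x)\cos f(\theta),\ \sin f(\theta)\big),&|\theta|\le\frac\pi2,\\
 \big(p'\cos f(\theta),\ \sin f(\theta)\big),&\frac\pi2\le|\theta|\le\pi .
 \end{cases}
\]
The singular values along $F$ do not increase. Over neighborhoods of $(\pm p,0)$
the new map is $\Phi\times\mathrm{Id}$ in latitude coordinates. So the three
properties persist.

Let $\xi$ be a vector field on $\bbs^m$ whose only zeros are a nondegenerate
source at $p$ and a nondegenerate sink at $-p$, with $|\xi|=1$ outside the
neighborhoods in $(*)$. Both zeros have index $+1$, since $m$ is even. Points
outside $K$ are critical, so there the section $\Phi^*\xi$ of $\Phi^*T\bbs^m$ has
length $1$ and is parallel along $F$. Choose $\delta_0>0$ so that, for all
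orthonormal bases $\{e_i\}_{i\le q}$ of $F$,
\begin{equation}\label{delta}
 \delta_0\Big(|Y|\,|\Phi^*\xi|+\sum_{i\le q}|\nabla_{e_i}\Phi^*\xi|\Big)\le\kappa_0
 \quad\text{on }K .
\end{equation}
Suppose that $M_0,\lambda,\psi$ exist. We will contradict Lemma~\ref{riem}.

\medskip
\textbf{Step 2: the operator.}
Let $X=\bar\pi^{-1}(M_0)\subseteq\calm$, with the metric \eqref{metric}. By
Lemma~\ref{spin}, it is spin and of even dimension. In the setting of
Section~\ref{s31}, take
\[
 G=\Phi^*T\bbs^m\oplus V,\qquad
 E=\Phi^*S(T\bbs^m)\,\widehat\otimes\,(\Lambda^*V\otimes\mathbb C).
\]
Here $v\in V$ acts on $\Lambda^*V$ by $\hc(v)=v\wedge+\,i_v$. Each factor of $E$
is graded by its volume element, so $\Lambda^*V\otimes\mathbb C$ has the
signature grading, as in \cite{lz}. The connections on $G$ and $E$ come from
$\bbs^m$ and from Section~\ref{s21}, and do not depend on $\ve$. For a constant
$\mu>0$ to be chosen, put
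\[
 \zeta=\psi\,\Phi^*\xi,\qquad z=(\zeta,\mu s),\qquad r=|z| .
\]
The zeros of $z$ are the points with $h=h_0$ over $\Phi^{-1}\{\pm p\}$. They are
nondegenerate, and their signed number is not zero by $(*)$. Since $|\zeta|=\psi$
off $K$, the function $r\colon X\to[0,\infty)$ is proper.

Let $\{e_i\}$ be the frame in the proof of Lemma~\ref{adiabatic}. For a section
$v$ of $G$, write $\Theta(v)=\sum_{i\le q}c(e_i)\,\hc(\nabla_{e_i}v)$. The
vectors $e_i$ with $i>q$ carry positive powers of $\ve$, so
\begin{equation}\label{Q}
 Q=r^2+\Theta(z)+O(\ve)=|\zeta|^2+\Theta(\zeta)+\mu^2|s|^2+\mu\Theta(s)+O(\ve).
\end{equation}
Off $K$ we have $|\Theta(\zeta)|=|\di_F\psi|$. By Lemma~\ref{radial},
$|\Theta(s)|\le C_1$ on all of $X$, for a constant $C_1>0$ independent of $\ve$.

\medskip
\textbf{Step 3: condition (a).}
The Lichnerowicz formula \cite[II.~Thm.~8.17]{lm} reads
\[
 D^2=\nabla^*\nabla+\frac{k_\ve}4+\sum_{i<j}c(e_i)c(e_j)R^E(e_i,e_j).
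\]
The terms with $j>q$ are $O(\ve)$. For $j\le q$ only the sphere contributes,
because $V$ is flat along $\calf$. The curvature of $S(T\bbs^m)$ on orthogonal
vectors $v,v'$ is $\pm\frac12\hc(v)\hc(v')$. In a basis of singular vectors of
$\di\Phi|_F$, the sum over $i<j\le q$ is thus seen to have norm at most
$\frac12\sum_{i<j}\sigma_i\sigma_j$, as in \cite{ll}. With
Lemma~\ref{adiabatic}, we obtain for compactly supported $u$
\begin{equation}\label{lich}
 \|(D+T)u\|^2\ge\int|\nabla u|^2
 +\int\big\langle\big(\tfrac14\kp+Q+O(\ve)\big)u,u\big\rangle .
\end{equation}

We estimate the first integral by Lemma~\ref{hardy}, with the self-adjoint form
\begin{equation}\label{A}
 A(e)=\langle Y,e\rangle-\frac1q\,c(Pe)\,\hc(\zeta).
\end{equation}
By Lemma~\ref{adiabatic} and the Clifford relations,
\[
 \dv A=\dv_FY-\frac1q\Theta(\zeta)+O(\ve),\qquad
 \sum_iA(e_i)^2=|Y|^2-\frac2q\,c(Y)\hc(\zeta)+\frac1q|\zeta|^2 .
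\]
Inserting this and \eqref{Q} in \eqref{lich}, and using $q\ge2$, we find
\begin{equation}\label{key}
 \|(D+T)u\|^2\ge\int\big(B-\mu C_1+O(\ve)\big)|u|^2,
\end{equation}
where
\[
 B=\frac14\kp+\dv_FY-|Y|^2-|Y|\,|\zeta|
 +\frac{q-1}q\big(|\zeta|^2-|\Theta(\zeta)|\big).
\]
Over $K$ we have $B\ge\kappa_0$, by \eqref{strict} and \eqref{delta}. Over
$M_0\setminus K$ we have $B=\frac14k^F+\frac{q-1}q(\psi^2-|\di_F\psi|)$, which
has a positive lower bound by \eqref{potential}. So $B\ge3\kappa$ for some
$\kappa>0$ independent of $\mu$ and $\ve$. Fix $\mu=\kappa/C_1$. By \eqref{key},
condition (a) holds on any given compact subset of $X$ once $\ve$ is small.

\medskip
\textbf{Step 4: condition (b).}
Since $k^F$ is bounded on $M_0$, \eqref{potential} shows that
$|\di_F\psi|-\lambda\psi^2$ is bounded above off $K$, where $\psi\le r$. Over $K$
the leafwise derivatives of $\zeta$ are bounded. Together with
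Lemma~\ref{radial}, this gives $C>0$ such that on $X$
\[
 |\Theta(z)|\le\lambda r^2+C,\qquad\text{and}\qquad
 |\di_\calf r|\le\lambda r^2+C\ \text{ where }r>0 .
\]
Define positive constants by
\[
 \eta=\frac{\kappa}{2C},\qquad R^2=\frac{2C}{1-\lambda},\qquad
 \tau^2=\frac{\eta(1-\lambda)}4 .
\]
Let $\chi=\phi\big(\tau\log(r/R)\big)$, where $\phi$ is smooth, equals $1$ on
$(-\infty,0]$, vanishes on $[2,\infty)$, and satisfies $|\phi'|\le1$; we set
$\chi=1$ where $r=0$. Since $r$ is proper, $\Omega=\supp\chi$ is compact. It does
not depend on $\ve$.

Where $r\le R$, we have $\chi=1$, $\di\chi=0$ and $r^2+\Theta(z)\ge-C$. Where
$r\ge R$, we have $\lambda r^2+C\le\frac{1+\lambda}2r^2$, so
$|\di_\calf\chi|\le\tau r$ and $\eta(r^2+\Theta(z))\ge2\tau^2r^2$. By \eqref{Q}
and $|\di\chi|^2=|\di_\calf\chi|^2+O(\ve)$, it follows that
\[
 \kappa\chi^2-|\di\chi|^2+\eta Q\ge\min\{\kappa/2,\ \tau^2R^2\}+O(\ve)
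 \quad\text{on }\Omega .
\]
For small $\ve$, both (a) and (b) hold. By Lemma~\ref{riem} the signed number of
zeros of $z$ is $0$, contrary to Step 2.
\end{proof}

\section{Long Neck Foliated Problem}\label{s4}

\subsection{Smoothing the Leafwise Distance}
That the leafwise distance is an adiabatic limit of Riemannian distances is shown
in \cite[\S2]{chen}. We argue with the geodesic equation, which yields a smooth
limit curve whatever the position of $F$ along the boundary.

\begin{lemma}\label{distance}
Let $(M,g)$ be a connected Riemannian manifold, and let $F$ be integrable with
$g^F=g|_F$. Let $W\subseteq M$ be a compact smooth domain with nonempty boundary,
where either $W=M$ or $\partial M=\varnothing$. Let $K\subseteq\inter W$ be
compact and nonempty, and let $0<\ell<\dist_F(K,\partial W)$. Then there is a
smooth function $t\colon\inter M\to[0,\infty)$ such that $t=0$ near $K$,
$|\di_Ft|\le1$, and $\{t\le\ell\}$ is a compact subset of $\inter W$. If
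$\partial M=\varnothing$ and $g$ is complete, then $t$ can be taken proper.
\end{lemma}

\begin{proof}
Let $g^\ve=g^F\oplus\ve^{-2}g|_{F^\perp}$ for $0<\ve\le1$. We claim that
$\dist_{g^\ve}(K,\partial W)>\ell$ for some $\ve$. If not, take shortest paths
$\gamma_\ve\colon[0,1]\to W$ from $K$ to $\partial W$, of constant $g^\ve$-speed
at most $\ell$. They meet $\partial W$ only at their endpoints, so they are
geodesics.

Take a local $g$-orthonormal frame $\{\bar e_i\}$ adapted to $F\oplus F^\perp$,
and multiply its vectors in $F^\perp$ by $\ve$ to get a $g^\ve$-orthonormal frame
$\{e_i\}$. Since $F$ is integrable, the structure functions of $\{e_i\}$ are
polynomial in $\ve$, and so are the Christoffel symbols. The geodesic equations
\[
 \dot\gamma=\sum_iv^ie_i,\qquad \dot v^k=-\sum_{i,j}\Gamma_{ij}^kv^iv^j
\]
are therefore an ordinary differential equation for $v=\sum_iv^i\bar e_i$ in the
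compact set $\{v\in TW:|v|_g\le\ell\}$, depending smoothly on $\ve\in[0,1]$. By
the Arzel\`a--Ascoli theorem, along a sequence $\ve\to0$ the solutions converge
uniformly to a solution for $\ve=0$. Its projection is a smooth curve from $K$ to
$\partial W$, tangent to $F$ and of length at most $\ell$. This contradiction
proves the claim.

Fix such an $\ve$ and let $d=\dist_{g^\ve}(K,\cdot)$. For each $\tau>0$, a
$1$-Lipschitz function on a Riemannian manifold lies within $\tau$ of a smooth
function whose gradient has norm at most $1+\tau$ \cite[\S2]{gw}. Let $\tilde d$
be such an approximation of $d$ on $(\inter M,g^\ve)$. Put $t=\phi(\tilde d)$,
where $\phi$ is smooth, vanishes on $(-\infty,2\tau]$, and satisfies
$0\le\phi'\le\frac1{1+\tau}$ and $\phi(x)\ge\frac{x-3\tau}{1+\tau}$. Then $t=0$
near $K$, $|\di_Ft|\le1$, and $t\ge\frac{d-4\tau}{1+\tau}$. For small $\tau$, the
claim shows that $\{t\le\ell\}$ is compact in $\inter W$. The last assertion
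follows from $g^\ve\ge g$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s42}
We apply Theorem~\ref{vanish} to $\inter M$, and first check \eqref{core}. We
have $\kp\ge0$ on $K$ by (ii), and $\kp\ge\alpha^2q(q-1)$ on $\partial K$ by
(iii) and continuity. Suppose a leaf of $\inter M$ lies in $K$. A curve tangent
to $F$ that starts on this leaf stays on it, because $K$ is a compact subset of
$\inter M$. By (i) the leaf meets $L$, where $\kp>0$. So \eqref{core} holds, and
we obtain $\delta_0$.

Put $\beta=\frac{\alpha q}2$, and suppose that
$\dist_F(K,\partial M)\ge\frac\pi{2\beta}$. Choose $\theta\in(0,\frac\pi2)$ with
$\beta\tan\theta\le\delta_0$, and then $\lambda\in(0,1)$ so close to $1$ that
\[
 \ell=\frac{\pi/2-\theta}{\lambda\beta}<\frac\pi{2\beta}.
\]
Extend $g^F$ to a metric on $M$, and take $t$ from Lemma~\ref{distance} with
$W=M$. Define
\[
 M_0=\{t<\ell\},\qquad \psi=\beta\tan(\theta+\lambda\beta t).
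\]
Then $M_0$ is relatively compact in $\inter M$, the sublevel sets of $\psi$ are
compact, $\psi=\beta\tan\theta$ near $K$, and
$|\di_F\psi|\le\lambda(\psi^2+\beta^2)$. Condition (iii) says that
$\frac14k^F\ge\frac{q-1}q\beta^2$ off $K$. Hence on $M_0\setminus K$,
\begin{equation}\label{final}
 \frac{k^F}4+\frac{q-1}q\big(\lambda\psi^2-|\di_F\psi|\big)
 \ge\frac{q-1}q(1-\lambda)\beta^2>0 .
\end{equation}
This contradicts Theorem~\ref{vanish} and proves \eqref{neck}.\qed

\subsection{Proof of Theorems \ref{open} and \ref{closed}}

\begin{proof}[Proof of Theorem \ref{open}]
Since $l>0$, we have $K\subseteq\inter W$, and \eqref{core} holds as in
Section~\ref{s42}. Put $\beta=\frac{\alpha q}2$ and $b=\beta\tan(\beta l)$. If
the conclusion fails, then $\frac14k^F\ge-\frac{q-1}qb^2$ on $M$.

Choose $\theta\in(0,\frac\pi2-\beta l)$ with $\beta\tan\theta\le\delta_0$. Take
$\lambda<1$ close to $1$ and $l_1<l_2<l$ close to $l$. Then
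$b_1=\beta\tan(\theta+\lambda\beta l_1)$ satisfies $(\lambda-a)b_1^2>b^2$ for
some $a>0$. Put $b_2=b_1+ab_1^2(l_2-l_1)$. Take a smooth function $f$ on
$(0,\infty)$ with
\[
 ax^2\le f(x)\le\lambda(x^2+\beta^2),
\]
equal to the upper bound for $x\le b_1$ and to the lower bound for $x\ge b_2$.
The solution of $y'=f(y)$, $y(0)=\beta\tan\theta$, increases to infinity at a
finite time $l_*$. It satisfies $y(l_1)=b_1$, and hence $y\ge b_2$ at all times
in $[l_2,l_*)$.

Take a proper $t$ from Lemma~\ref{distance} with $\ell=l_2$, and put
$M_0=\{t<l_*\}$ and $\psi=y\circ t$. On $(M_0\cap W)\setminus K$, inequality
\eqref{final} holds as before. On $M_0\setminus W$ we have $t>l_2$, so
$\psi\ge b_2$ and $|\di_F\psi|\le a\psi^2$. There the left side of \eqref{final}
is at least $\frac{q-1}q\big((\lambda-a)b_1^2-b^2\big)>0$. This contradicts
Theorem~\ref{vanish}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
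Restrict to a component on which the degree is not zero. If the zero set of $\kp$
contained no leaf, then $K=M_0=M$, $\lambda=\frac12$ and $\psi\equiv\delta_0$
would contradict Theorem~\ref{vanish}.
\end{proof}

\end{document}
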